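\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ed}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator*{\argmin}{argmin}

\title[Minimizing movements for Euler flows with a free boundary]{Convergence of Wasserstein minimizing movements to Euler flows with a free boundary}
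\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove error estimates for time discretizations of the Euler equations which alternate a prediction by inertia and a JKO step. They hold for classical potential flows in any dimension, and they cover both polytropic gases with a physical vacuum and gravity water waves. For the scheme of Gangbo and Westdickenberg, whose convergence had only been justified formally, we obtain order $1/2$. For a two-step scheme involving densities only, we obtain order one, and we show that this order is optimal. No regularity is assumed on the discrete solutions.
\end{abstract}

\maketitle

\section{Introduction}

We study variational time discretizations for a perfect fluid that may be surrounded by vacuum. The fluid has density $\varrho$ and velocity $u$, it occupies at time $t$ a region $S_t$ of a closed convex container $\Omega\subset\R^d$, and it obeys
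\begin{equation}\label{eq:euler}
\partial_t\varrho+\dv(\varrho u)=0,\qquad \partial_tu+(u\cdot\nabla)u+\nabla(q+V)=0\qquad\text{in }S_t .
\end{equation}
Here $V$ is a convex external potential, such as gravity. The velocity is tangent to the walls of $\Omega$, and the free boundary $\Gamma_t$ between fluid and vacuum satisfies
\begin{equation}\label{eq:bc}
q=0\ \text{ on }\Gamma_t,\qquad \Gamma_t\text{ is transported by }u .
\end{equation}
The system is closed by choosing an exponent $\gamma\in(1,\infty]$. For $\gamma<\infty$ the fluid is a gas with pressure $\varrho^\gamma$, and $q=\frac{\gamma}{\gamma-1}\varrho^{\gamma-1}$ is its enthalpy. For $\gamma=\infty$ it is an incompressible liquid: $\varrho=1$ in $S_t$, and $q$ is the pressure. In both cases the potential energy is
\begin{equation}\label{eq:energy}
\Ec(\rho)=\Uc(\rho)+\int V\,\ed\rho,\qquad \Uc(\rho)=\int_\Omega U(\rho)\,\ed x,
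\end{equation}
where $U(r)=r^\gamma/(\gamma-1)$ if $\gamma<\infty$, whereas for $\gamma=\infty$ we set $U=0$ on $[0,1]$ and $U=+\infty$ on $(1,\infty)$. It is understood that $\Uc(\rho)=+\infty$ unless $\rho$ is a density on $\Omega$.

A solution is called a potential flow if $u=\nabla\phi$. Potential flows of a liquid under gravity are the classical water waves. Formally, potential flows solve Newton's law for the energy $\Ec$ in the space of probability measures with the Wasserstein distance $W_2$. This suggests approximating them by means of the minimization problem that Jordan, Kinderlehrer and Otto \cite{JKO} used for gradient flows (the JKO step),
\begin{equation}\label{eq:prox}
\Prox_\sigma(\mu)\coloneqq\argmin_{\rho}\ \frac{W_2^2(\rho,\mu)}{2\sigma}+\Ec(\rho),
\end{equation}
with $\sigma$ of the order of the squared time step, and with $\mu$ a prediction obtained from the inertia of the fluid. For $\gamma=\infty$ and $V=0$, this step is the projection on the densities bounded by one.

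Such a scheme was introduced for gases by Gangbo and Westdickenberg \cite{GW}. It is defined for rough data, it needs no tracking of the free boundary, and it never increases the energy. However, only a formal argument was given for its convergence. To our knowledge, it has remained open whether it reproduces the classical solution of \eqref{eq:euler} when one exists. The difficulty is that the scheme gives no uniform control on derivatives, while each step rearranges the fluid by optimal transport. Moreover, a classical solution of \eqref{eq:euler}--\eqref{eq:bc} is itself singular at the free boundary.

In this paper we answer this question positively for potential flows, for gases and liquids alike, with a rate. We also analyze a closely related two-step scheme, for which we obtain the optimal rate.

\subsection{Description of the schemes and main results}
For Newton's equation $x''=-\nabla E(x)$ in $\R^d$, the implicit Euler method with time step $\tau$ can be written as
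\[
\tilde x_n=2x_n-x_{n-1},\qquad x_{n+1}\in\argmin_x\ \frac{|x-\tilde x_n|^2}{2\tau^2}+E(x).
\]
The predicted point is characterized by distances alone, since for all $y$
\begin{equation}\label{eq:stewart}
|y-(2x_1-x_0)|^2=2|y-x_1|^2-|y-x_0|^2+2|x_1-x_0|^2 .
\end{equation}
Wasserstein geodesics cannot always be prolonged, but one half of this identity can always be achieved, and this is all we will need.

\begin{definition}[Admissible extrapolations]\label{def:adm}
A measure $\tilde\mu$ is an admissible extrapolation of the pair $(\mu_0,\mu_1)$ if, for all $\nu$,
\begin{equation}\label{eq:adm}
W_2^2(\nu,\tilde\mu)\le 2W_2^2(\nu,\mu_1)-W_2^2(\nu,\mu_0)+2W_2^2(\mu_0,\mu_1).
\end{equation}
\end{definition}

For instance, one can let the particles of an optimal plan from $\mu_0$ to $\mu_1$ continue along straight lines (Lemma \ref{lem:adm}). Given initial data $(\varrho_0,u_0)$, the \emph{two-step scheme} starts from $\rho_0=\varrho_0$ and $\rho_{-1}=(\Id-\tau u_0)_\#\varrho_0$, and sets for $n\ge0$
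\begin{equation}\label{eq:twostep}
\rho_{n+1}=\Prox_{\tau^2}(\tilde\rho_n),\qquad \tilde\rho_n\text{ an admissible extrapolation of }(\rho_{n-1},\rho_n).
\end{equation}
Velocities are not needed to run it. They are recovered by defining $v_n$ so that $\Id-\tau v_n$ is the optimal map from $\rho_n$ to $\rho_{n-1}$.

Our estimates hold for the \emph{regular potential flows} of Definition \ref{def:regular}. These are potential flows whose velocity potential and enthalpy extend suitably into the vacuum, and Theorem \ref{th:classical} below shows that they include the usual classical solutions. The setting, which allows periodic boundary conditions, is detailed in Section \ref{sec:prelim}. Besides $W_2$, we measure the error on the density by the nonnegative quantity
\begin{equation}\label{eq:F}
\Fc(\rho|q)\coloneqq\Uc(\rho)+\int_\Omega U^*(q)\,\ed x-\int q\,\ed\rho ,
\end{equation}
where $U^*(q)=\sup_{r\ge0}\,(qr-U(r))$. Subscripts $t$ denote evaluation at time $t$.

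\begin{theorem}\label{th:twostep}
Let $d\ge1$, $1<\gamma\le\infty$, and let $(\varrho,u,q)$ be a regular potential flow on $[0,T]$. There exist $C,\tau_0>0$ such that, for $\tau\le\tau_0$, every solution of the scheme \eqref{eq:twostep} satisfies
\[
W_2(\rho_n,\varrho_{t_n})+\|v_n-u_{t_n}\|_{L^2(\rho_n)}+\Fc(\rho_n|q_{t_n})^{1/2}\le C\tau
\]
whenever $0\le t_n\coloneqq n\tau\le T$.
\end{theorem}

The \emph{Gangbo--Westdickenberg scheme} carries the velocity as an unknown. It starts from $(\rho_0,v_0)=(\varrho_0,u_0)$ and $t_0=0$. Given $(\rho_n,v_n)$, one picks $\tau_n\in(0,\tau]$ such that $\tilde\rho_n\coloneqq(\Id+\tau_nv_n)_\#\rho_n$ is absolutely continuous (see Remark \ref{rem:steps}), and sets $t_{n+1}=t_n+\tau_n$ and
\begin{equation}\label{eq:gw}
\rho_{n+1}=\Prox_{\alpha\tau_n^2}(\tilde\rho_n),\qquad
v_{n+1}(B_n(z))=\frac{z-A_n(z)}{\tau_n}-\frac{z-B_n(z)}{\alpha\tau_n}.
\end{equation}
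Here $A_n$ and $B_n$ are the optimal maps from $\tilde\rho_n$ to $\rho_n$ and to $\rho_{n+1}$. Up to the normalization of the pressure, the scheme of \cite{GW} corresponds to $\alpha=2/3$, $\Omega=\R^d$, $V=0$ and $\gamma<\infty$. The parameter $\alpha$ comes from \cite{WW}.

\begin{theorem}\label{th:gw}
Let $d\ge1$, $1<\gamma\le\infty$, $1/2<\alpha\le1$, and let $(\varrho,u,q)$ be a regular potential flow on $[0,T]$. There exist $C,\tau_0>0$ such that, for $\tau\le\tau_0$, every solution of the scheme \eqref{eq:gw} satisfies
\[
W_2(\rho_n,\varrho_{t_n})+\|v_n-u_{t_n}\|_{L^2(\rho_n)}+\Fc(\rho_n|q_{t_n})^{1/2}\le C\sqrt\tau
\]
whenever $t_n\le T$.
\end{theorem}

Smooth potential flows of a gas with positive density on the torus are regular directly by definition. For flows with a free boundary, we consider the two standard geometries:
\begin{itemize}
\item[(A)] a bounded mass of fluid in $\Omega=\R^d$;
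\item[(B)] a layer of finite height covering the bottom of $\Omega=\{x_d\ge0\}$, where all functions, including $\phi$, are periodic in $x_1,\dots,x_{d-1}$.
\end{itemize}

\begin{theorem}\label{th:classical}
In geometry {\rm(A)} or {\rm(B)}, consider a solution of \eqref{eq:euler}--\eqref{eq:bc} on $[0,T]$ with unit mass and $u=\nabla\phi$. Suppose that $\Gamma_t$ is a smooth hypersurface in the interior of $\Omega$, depending smoothly on $t$, that $\phi$ and $q$ are smooth up to the boundary, and that
\begin{equation}\label{eq:taylor}
q>0\ \text{ in }S_t,\qquad \nabla q\neq0\ \text{ on }\Gamma_t .
\end{equation}
If $\gamma=\infty$, suppose also that the vacuum region has no bounded component, modulo the periodicity. Then the solution extends to a regular potential flow, and every probability density $\rho$ on $\Omega$ satisfies
\[
\|\rho-\varrho_t\|_{L^1}\le C\,\Fc(\rho|q_t)^{1/2}.
\]
In particular, Theorems \ref{th:twostep} and \ref{th:gw} apply, and their rates also hold for the density in $L^1$.
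\end{theorem}

For a gas, \eqref{eq:taylor} is the physical vacuum condition, under which the problem is locally well-posed \cite{CS,JM,IT}. For a liquid it amounts to the positivity of the pressure and the Taylor sign condition, both of which are automatic for water waves (Remark \ref{rem:taylor}); see \cite{Wu,Lannes} for local existence. The surface need not be a graph, so overturning waves are included. In Section \ref{sec:sharp} we show that the order in Theorem \ref{th:twostep} is optimal, and that both theorems fail for rotational flows.

The proof of Theorem \ref{th:twostep} compares $\rho_{n+1}$ with the image of $\rho_n$ under the exact flow. The error made at the previous step is then of size $\tau$ times the error on the velocity, and it must not be amplified by more than a factor $1+O(\tau)$. We show that \eqref{eq:adm} gives precisely this factor, because over one time step a potential flow is an optimal map close to the identity, up to $O(\tau^3)$. The JKO step is handled by subtracting the exact enthalpy from the energy. No information on the discrete pressure is needed.

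\subsection{Relation with previous works}
Westdickenberg and Wilkening \cite{WW} implemented \eqref{eq:gw} in dimension one and observed first order accuracy. Modified schemes, based on cones of optimal or monotone maps, were studied in \cite{West,CSW}. In particular, Cavalletti, Sedjro and Westdickenberg \cite{CSW} proved that their scheme converges along subsequences to a measure-valued solution. This holds for general data, but it gives no error estimate. Maury and Preux \cite{MP} proposed to combine free transport with the projection on densities bounded by one, as a model for congested flows.

Schemes made of a Wasserstein extrapolation followed by a JKO step were introduced for gradient flows by Gallou\"et, Natale and Todeschi \cite{GNT}, after the work of Matthes and Plazotta \cite{Matthes}. Both extrapolations in Lemma \ref{lem:adm} are taken from \cite{GNT}. Fornasier, Klemenc and Scagliotti \cite{FKS} recently considered \eqref{eq:twostep} for Newtonian dynamics in metric spaces, with the second of these extrapolations, and proved subsequential convergence for regular energies. They assume that geodesics can be extended, which excludes the Wasserstein space. Theorem \ref{th:twostep} applies to their scheme in that space, for the nonsmooth energies \eqref{eq:energy}.

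Error estimates are known for a different class of optimal transport methods, in which particles are driven by a penalized energy \cite{GM,GMN}. These concern solutions that are smooth in a fixed domain. The extension of such methods to free surfaces was explored numerically in \cite{Levy}. For water waves, convergence results also exist for boundary integral methods, which parametrize the surface \cite{BHL}.

Our estimates belong to the relative energy method \cite{Dafermos}; see \cite{GJW} for its use in the presence of vacuum. The functional \eqref{eq:F} is a variant of the weighted distances used to prove uniqueness for free boundary problems by Ifrim and Tataru \cite{IT} and by Ifrim, Pineau, Tataru and Taylor \cite{IPTT}.

\section{Preliminaries and notation}\label{sec:prelim}

Let $\Lambda$ be a discrete subgroup of $\R^d$, possibly $\{0\}$, and let $M=\R^d/\Lambda$. Functions on $M$ are identified with periodic functions on $\R^d$. The container $\Omega$ is closed, convex and $\Lambda$-invariant, and integrals over $\Omega$ are taken over $\Omega/\Lambda$. The potential $V\in C^2(\R^d)$ is convex and periodic, with bounded first and second derivatives. We assume that $\Ec$ is not identically $+\infty$. Unless stated otherwise, measures belong to $\Pc_2(M)$, the set of probability measures on $M$ with finite second moment. In particular, predicted measures may charge the complement of $\Omega$.

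For a square-integrable random variable $X$ in $\R^d$, we denote by $\|X\|$ its $L^2$ norm and by $[X]$ the law of its projection on $M$. Then
\[
W_2(\mu,\nu)=\min\{\|X-Y\|:\ [X]=\mu,\ [Y]=\nu\},
\]
and a pair attaining the minimum is called optimal. Given $X$ and $\nu$, one can always find $Y$ with $[Y]=\nu$ such that $(X,Y)$ is optimal, possibly after enlarging the probability space. An optimal pair is also optimal for its own marginals in $\R^d$. Hence, by Brenier's theorem \cite{Brenier}, if $[X]$ is absolutely continuous then $Y-X$ is a uniquely determined periodic function of $X$. If $G-\Id$ and $H-\Id$ are periodic, we have
\begin{equation}\label{eq:push}
W_2(G_\#\mu,G_\#\nu)\le\mathrm{Lip}(G)\,W_2(\mu,\nu),\qquad W_2(G_\#\mu,H_\#\mu)\le\|G-H\|_{L^2(\mu)} .
\end{equation}

\subsection{The JKO step}
The next two lemmas are standard when $\Lambda=\{0\}$ \cite{AGS}. We give proofs that also cover the periodic case.

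\begin{lemma}\label{lem:convex}
Let $(Z,Y_0)$ and $(Z,Y_1)$ be optimal pairs, with $[Z]$ absolutely continuous, and let $Y_s=(1-s)Y_0+sY_1$ for $s\in(0,1)$. Then
$\Ec([Y_s])\le(1-s)\Ec([Y_0])+s\Ec([Y_1])$.
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite. Since $V$ and $\Omega$ are convex, it suffices to show that $\nu_s=[Y_s]$ has a density and that
\begin{equation}\label{eq:Lp}
\int_M\nu_s^p\le(1-s)\int_M\nu_0^p+s\int_M\nu_1^p
\end{equation}
whenever $1<p<\infty$ and $\nu_0,\nu_1\in L^p$. Indeed, for $\gamma<\infty$ one takes $p=\gamma$, and for $\gamma=\infty$ one gets $\nu_s\le1$ by letting $p\to\infty$. When $\Lambda=\{0\}$, this statement is \cite[Proposition 9.3.9]{AGS} and its proof.

In general, the Euclidean statement shows that $Y_s$ has a density $f_s$ on $\R^d$, and we have $\nu_s=\sum_{\lambda\in\Lambda}f_s(\cdot-\lambda)$. Let $\Lambda_k$ be the set of points of $\Lambda$ with coordinates in $[-k,k]$ in a fixed basis. Let $\lambda_k$ be uniform on $\Lambda_k$ and independent of the other variables, and set $f_{s,k}=\sum_{\lambda\in\Lambda_k}f_s(\cdot-\lambda)$. The pairs $(Z+\lambda_k,Y_i+\lambda_k)$ are optimal in $\R^d$, and $Y_s+\lambda_k$ has density $f_{s,k}/|\Lambda_k|$. Since $f_{i,k}\le\nu_i$, the Euclidean statement gives
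\[
\E\,f_{s,k}(Y_s+\lambda_k)^{p-1}\le(1-s)\,\E\,\nu_0(Y_0)^{p-1}+s\,\E\,\nu_1(Y_1)^{p-1}.
\]
The set $\lambda_k-\Lambda_k$ contains any given finite subset of $\Lambda$ with probability tending to one. Hence $f_{s,k}(Y_s+\lambda_k)\to\nu_s(Y_s)$ in probability, and Fatou's lemma yields \eqref{eq:Lp}.
\end{proof}

\begin{lemma}\label{lem:jko}
For all $\sigma>0$ and all $\mu$, problem \eqref{eq:prox} has a unique solution $\rho$, and for all $\nu$
\begin{equation}\label{eq:evi}
\frac{W_2^2(\nu,\rho)}{2\sigma}+\frac{W_2^2(\rho,\mu)}{2\sigma}+\Ec(\rho)\le\frac{W_2^2(\nu,\mu)}{2\sigma}+\Ec(\nu).
\end{equation}
\end{lemma}

\begin{proof}
The functional $\Gc$ minimized in \eqref{eq:prox} is lower semicontinuous, and it is bounded from below because $V$ is Lipschitz. We claim that, for all $\nu_0,\nu_1$ and $s\in(0,1)$,
\begin{equation}\label{eq:strong}
\inf\Gc\le(1-s)\Gc(\nu_0)+s\Gc(\nu_1)-\frac{s(1-s)}{2\sigma}W_2^2(\nu_0,\nu_1).
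\end{equation}
If $\mu=[Z]$ is absolutely continuous, take $Y_i$ as in Lemma \ref{lem:convex} with $[Y_i]=\nu_i$. Then \eqref{eq:strong} follows by using $[Y_s]$ as a competitor, since
\[
\|Y_s-Z\|^2=(1-s)\|Y_0-Z\|^2+s\|Y_1-Z\|^2-s(1-s)\|Y_0-Y_1\|^2 .
\]
For general $\mu$, use the competitors built from absolutely continuous measures $\mu_k\to\mu$. They stay bounded in $W_2$, so replacing $\mu_k$ by $\mu$ changes their cost by $o(1)$.

By \eqref{eq:strong} with $s=1/2$, minimizing sequences are Cauchy, which gives existence and uniqueness. Taking $\nu_0=\rho$, $\nu_1=\nu$, dividing by $s$ and letting $s\to0$ gives \eqref{eq:evi}.
\end{proof}

\subsection{Regular potential flows}
We write $D_t=\partial_t+u\cdot\nabla$ and $q_\pm=\max(\pm q,0)$. The space $C^2_b$ consists of the $C^2$ functions of $(t,x)$ which are bounded together with their derivatives up to order two.

\begin{definition}\label{def:regular}
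A regular potential flow on $[0,T]$ is given by two periodic functions $\phi\in C^3$ and $q\in C^2_b$ on $[0,T]\times\R^d$, with $u\coloneqq\nabla\phi\in C^2_b$, and by the density defined on $\Omega$ as
\[
\varrho=\Big(\frac{\gamma-1}{\gamma}\,q_+\Big)^{\frac1{\gamma-1}}\quad(\gamma<\infty),\qquad \varrho=\mathbf 1_{\{q>0\}}\quad(\gamma=\infty).
\]
We require that $\varrho_0\in\Pc_2(M)$ and that, for some constant $L$, the following hold on $[0,T]\times\Omega$:
\begin{enumerate}
\item[(i)] at each point of $\partial\Omega$, $u$ is parallel to every supporting hyperplane;
\item[(ii)] $|D_tu+\nabla(q+V)|^2\le Lq_-$;
\item[(iii)] if $\gamma<\infty$, then $|D_tq+(\gamma-1)q\dv u|\le Lq_-$;
\item[(iv)] if $\gamma=\infty$, then $|D_tq|\le L|q|$ and $\dv u\ge0$, with $\dv u=0$ where $q>0$.
\end{enumerate}
\end{definition}

In the fluid region $S_t=\{q_t>0\}$ these conditions give \eqref{eq:euler}. Outside, they only bound the residuals. By (i), the flow of $u$ preserves $\Omega$, and so does the flow of each frozen field $u_t$.

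From now on a regular potential flow is fixed. The letter $C$ and the symbol $O(\cdot)$ refer to constants depending only on this flow and on $V$, $\gamma$, $T$, $\alpha$. We set
\[
\Pi\coloneqq q+V,\qquad a\coloneqq D_tu=\nabla\big(\partial_t\phi+\tfrac12|u|^2\big).
\]
Both $\nabla\Pi$ and $a$ are bounded and Lipschitz in $(t,x)$.

For a density $\rho$ on $\Omega$ we have $\Fc(\rho|q)=\int_\Omega F(\rho,q)\,\ed x$, where $F(r,q)=U(r)+U^*(q)-qr\ge0$. Explicitly, $U^*(q)=\frac{\gamma-1}{\gamma}q\varrho$ if $\gamma<\infty$, and $U^*(q)=q_+$ if $\gamma=\infty$. It follows that $\Fc(\varrho_t|q_t)=0$, that $\Uc(\rho)\le\Fc(\rho|q_t)+C$, and that $\int q_-\,\ed\rho\le\Fc(\rho|q)$. In particular, by (ii),
\begin{equation}\label{eq:residual}
\|a_t+\nabla\Pi_t\|^2_{L^2(\rho)}\le L\,\Fc(\rho|q_t).
\end{equation}
We also record the identity
\begin{equation}\label{eq:split}
\Ec(\rho)=\Fc(\rho|q)+\int\Pi\,\ed\rho-\int_\Omega U^*(q)\,\ed x .
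\end{equation}

\begin{lemma}\label{lem:transport}
Let $\Phi$ be the flow map of $u$ from time $t$ to time $t+h$. Then $\Phi_\#\varrho_t=\varrho_{t+h}$, and for every $\rho$ of finite energy
\[
\Fc(\Phi_\#\rho\,|\,q_{t+h})\le e^{Ch}\,\Fc(\rho|q_t).
\]
\end{lemma}

\begin{proof}
Let $J=\det\nabla\Phi\in[e^{-Ch},e^{Ch}]$ and $\bar q=q_{t+h}\circ\Phi$. For all $\gamma$ we have $|D_tq|\le C|q|$ in $\Omega$. Hence $\bar q$ has the sign of $q_t$ and $|\bar q|\le e^{Ch}|q_t|$. A change of variables gives
\[
\Fc(\Phi_\#\rho\,|\,q_{t+h})=\int_\Omega F(\rho/J,\bar q)\,J\,\ed x .
\]
Suppose $\gamma<\infty$. Where $q_t>0$, condition (iii) gives $\bar q=J^{1-\gamma}q_t$. This means that $J\,\varrho_{t+h}\circ\Phi=\varrho_t$, and by homogeneity the integrand equals $J^{1-\gamma}F(\rho,q_t)$. Where $q_t\le0$, the integrand equals $J^{1-\gamma}U(\rho)+\rho|\bar q|\le e^{Ch}F(\rho,q_t)$.

Suppose $\gamma=\infty$. By (iv) we have $J\ge1$, so that $\rho/J\le1$, and $J=1$ where $q_t>0$. The integrand equals $(1-\rho)\bar q$ where $q_t>0$, and $\rho|\bar q|$ elsewhere. Both claims follow.
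\end{proof}

\section{Analysis of the two-step scheme}

\subsection{Well-posedness and energy estimate}
We first check that admissible extrapolations exist.

\begin{lemma}\label{lem:adm}
The following measures are admissible extrapolations of $(\mu_0,\mu_1)$:
\begin{enumerate}
\item the measure $[2X_1-X_0]$, for any optimal pair with $[X_i]=\mu_i$;
\item if $\Lambda=\{0\}$, the minimizer of $\mathcal M(\nu)\coloneqq2W_2^2(\nu,\mu_1)-W_2^2(\nu,\mu_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first one, choose $Y$ with $[Y]=\nu$ and $(X_1,Y)$ optimal, and take expectations in \eqref{eq:stewart}. For the second one, \cite[Proposition 4.10]{GNT} states that $\mathcal M$ has a unique minimizer $\tilde\mu$ on $\Pc_2(\R^d)$, and that $W_2^2(\nu,\tilde\mu)+\mathcal M(\tilde\mu)\le\mathcal M(\nu)$ for all $\nu$. The triangle inequality gives $\mathcal M\ge-2W_2^2(\mu_0,\mu_1)$, whence \eqref{eq:adm}.
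\end{proof}

\begin{proposition}
For any $\varrho_0$ of finite energy, any $u_0\in L^2(\varrho_0)$ and any $\tau>0$, the scheme \eqref{eq:twostep} is defined for all $n$, and
\[
\frac{W_2^2(\rho_n,\rho_{n+1})}{2\tau^2}+\Ec(\rho_{n+1})\le\frac{W_2^2(\rho_{n-1},\rho_n)}{2\tau^2}+\Ec(\rho_n).
\]
\end{proposition}

\begin{proof}
Existence follows from Lemmas \ref{lem:jko} and \ref{lem:adm}. Taking $\nu=\rho_n$ in \eqref{eq:adm} gives $W_2(\rho_n,\tilde\rho_n)\le W_2(\rho_{n-1},\rho_n)$. We conclude by taking $\nu=\rho_n$ in \eqref{eq:evi}.
\end{proof}

\subsection{Stability of the two substeps}
The first lemma concerns pairs of measures that are almost related by a gradient map close to the identity. Its first part is a known stability property of smooth optimal maps \cite{Gigli,MBNW}. The second part extends this property to extrapolations, with a constant that again tends to one.

\begin{lemma}\label{lem:extra}
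Let $\theta\in C^2$ be periodic, with $\nabla\theta$ bounded and $\|\nabla^2\theta\|_\infty\le\varepsilon\le1/4$. Given $\mu_0,\mu_1$, set $w=W_2(\mu_0,(\Id+\nabla\theta)_\#\mu_1)$.
\begin{enumerate}
\item Every optimal pair with $[X_i]=\mu_i$ satisfies
\[\|X_0-X_1-\nabla\theta(X_1)\|^2\le(1+4\varepsilon)w^2 .\]
\item Every admissible extrapolation $\tilde\mu$ of $(\mu_0,\mu_1)$ satisfies
\[W_2^2\big(\tilde\mu,(\Id-\nabla\theta)_\#\mu_1\big)\le(1+6\varepsilon)w^2 .\]
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\Id\pm\nabla\theta$ are diffeomorphisms. Let $G=\Id+\nabla\theta$, and define a periodic function $f$ by $f\circ G=\theta+\frac12|\nabla\theta|^2$. The chain rule gives $\nabla f\circ G=\nabla\theta$. Thus $\nabla f$ is bounded and $\kappa$-Lipschitz, with $\kappa=\varepsilon/(1-\varepsilon)\le1/3$. Set
\[
m=\int f\,\ed\mu_0-\int f\circ G\,\ed\mu_1,\qquad k=\int|\nabla\theta|^2\,\ed\mu_1 .
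\]
Consider any pair with $[X_i]=\mu_i$, and write $\Delta=X_0-G(X_1)$ and $g=\nabla\theta(X_1)$. A Taylor expansion of $f$ at $G(X_1)$ gives $|\E\,g\cdot\Delta-m|\le\frac\kappa2\|\Delta\|^2$. Hence, for $s=1,2$,
\begin{equation}\label{eq:twosided}
(1-s\kappa)\|\Delta\|^2\le\|\Delta+sg\|^2-2sm-s^2k\le(1+s\kappa)\|\Delta\|^2 .
\end{equation}
The numbers $m$ and $k$ do not depend on the pair. Let $\nu=(\Id-\nabla\theta)_\#\mu_1$. Since $\Delta+g=X_0-X_1$ and $\Delta+2g=X_0-(X_1-g)$, the minima over all pairs of $\|\Delta\|$, $\|\Delta+g\|$ and $\|\Delta+2g\|$ are $w$, $W_2(\mu_0,\mu_1)$ and $W_2(\mu_0,\nu)$, respectively. Therefore
\begin{equation}\label{eq:bounds}
W_2^2(\mu_0,\mu_1)\le(1+\kappa)w^2+2m+k,\qquad W_2^2(\mu_0,\nu)\ge(1-2\kappa)w^2+4m+4k .
\end{equation}
For an optimal pair, the first of these bounds and \eqref{eq:twosided} give $(1-\kappa)\|\Delta\|^2\le(1+\kappa)w^2$. This proves the first claim, as $(1+\kappa)/(1-\kappa)=1/(1-2\varepsilon)\le1+4\varepsilon$.

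For the second claim, insert \eqref{eq:bounds} and $W_2^2(\nu,\mu_1)\le k$ into \eqref{eq:adm}. The terms in $m$ and $k$ cancel:
\[
W_2^2(\nu,\tilde\mu)\le2k-(1-2\kappa)w^2-4m-4k+2(1+\kappa)w^2+4m+2k=(1+4\kappa)w^2 .
\]
It remains to observe that $4\kappa\le6\varepsilon$.
\end{proof}

The second lemma compares the JKO step for $\Ec$ with an implicit step for the smooth potential $q+V$.

\begin{lemma}\label{lem:relative}
Let $q$ be a periodic function of $x$, of class $C^2_b$, with $\int_\Omega U^*(q)\,\ed x<\infty$. Let $\Pi=q+V$ and suppose that $\|\nabla^2\Pi\|_\infty\le K<1/\sigma$. If $\rho=\Prox_\sigma(\mu)$, then for every $\nu$ of finite energy
\[
\frac{W_2^2(\nu,\rho)}{2\sigma}+\Fc(\rho|q)\le\frac{W_2^2\big(\mu,(\Id+\sigma\nabla\Pi)_\#\nu\big)}{2\sigma(1-\sigma K)}+\Fc(\nu|q).
\]
\end{lemma}

\begin{proof}
Choose $Z,Y$ with $[Z]=\mu$ and $[Y]=\nu$, such that $(Z,Y+\sigma\nabla\Pi(Y))$ is optimal. This is possible because $\Id+\sigma\nabla\Pi$ is a diffeomorphism. Choose $X$ with $[X]=\rho$ and $(Z,X)$ optimal. Set $f_z(y)=|y-z|^2/(2\sigma)+\Pi(y)$. By \eqref{eq:evi}, \eqref{eq:split} and $W_2(\nu,\mu)\le\|Y-Z\|$,
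\[
\frac{W_2^2(\nu,\rho)}{2\sigma}+\Fc(\rho|q)-\Fc(\nu|q)\le\E\big[f_Z(Y)-f_Z(X)\big].
\]
The function $f_z$ is $(1/\sigma-K)$-convex on $\R^d$, so that
\[
f_z(y)-\min f_z\le\frac{|\nabla f_z(y)|^2}{2(1/\sigma-K)}=\frac{|y+\sigma\nabla\Pi(y)-z|^2}{2\sigma(1-\sigma K)} .
\]
Evaluating at $(y,z)=(Y,Z)$ and taking expectations gives the result.
\end{proof}

\subsection{Convergence towards the Euler equations}

\begin{proof}[Proof of Theorem \ref{th:twostep}]
A subscript $n$ on $u,a,q,\Pi,\varrho$ denotes evaluation at time $t_n$. Let $\Phi_n$ be the flow map of $u$ from $t_n$ to $t_{n+1}\le T$, and set
\[
G_n\coloneqq\Id-\tau u_n+\frac{\tau^2}{2}a_n .
\]
Since $u_n$ and $a_n$ are gradients of periodic functions, $G_n=\Id+\nabla\theta_n$, where $\theta_n$ satisfies the assumptions of Lemma \ref{lem:extra} with $\varepsilon=C\tau$, for $\tau$ small. Expanding a trajectory at its two endpoints gives, uniformly in space,
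\begin{equation}\label{eq:taylorflow}
\Phi_n=\Id+\tau u_n+\frac{\tau^2}2a_n+O(\tau^3),\qquad G_{n+1}\circ\Phi_n=\Id+O(\tau^3).
\end{equation}
We define
\[
r_n\coloneqq\frac{W_2(\rho_{n-1},(G_n)_\#\rho_n)}{\tau},\qquad\Fc_n\coloneqq\Fc(\rho_n|q_n),\qquad\Rc_n\coloneqq\frac{r_n^2}2+\Fc_n .
\]
The initialization and \eqref{eq:push} give $\Fc_0=0$ and $r_0\le C\tau$.

Let $\nu_n=(\Phi_n)_\#\rho_n$. By Lemma \ref{lem:extra}(2),
\[
W_2\big(\tilde\rho_n,(2\Id-G_n)_\#\rho_n\big)\le(1+C\tau)\,\tau r_n .
\]
On the other hand, by \eqref{eq:taylorflow},
\[
(\Id+\tau^2\nabla\Pi_{n+1})\circ\Phi_n-(2\Id-G_n)=\tau^2(a_n+\nabla\Pi_n)+O(\tau^3).
\]
Using \eqref{eq:push} and \eqref{eq:residual}, we deduce that
\begin{equation}\label{eq:predict}
\frac1\tau W_2\big(\tilde\rho_n,(\Id+\tau^2\nabla\Pi_{n+1})_\#\nu_n\big)\le(1+C\tau)r_n+C\tau\sqrt{\Fc_n}+C\tau^2 .
\end{equation}

Now apply Lemma \ref{lem:relative} with $\sigma=\tau^2$, $\mu=\tilde\rho_n$, $\nu=\nu_n$ and $q=q_{n+1}$. Setting $s_n\coloneqq W_2(\nu_n,\rho_{n+1})/\tau$, we obtain from \eqref{eq:predict} and Lemma \ref{lem:transport}
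\begin{equation}\label{eq:onestep}
\begin{aligned}
\frac{s_n^2}2+\Fc_{n+1}&\le\frac{1+C\tau}{2}\Big(r_n+C\tau\sqrt{\Fc_n}+C\tau^2\Big)^2+e^{C\tau}\Fc_n\\
&\le(1+C\tau)\Rc_n+C\tau^3 ,
\end{aligned}
\end{equation}
where we used $2\tau^2r_n\le\tau r_n^2+\tau^3$ and $2r_n\sqrt{\Fc_n}\le r_n^2+\Fc_n$. Finally, \eqref{eq:push} and \eqref{eq:taylorflow} give
\[
\tau r_{n+1}\le W_2\big(\rho_n,(G_{n+1})_\#\nu_n\big)+\mathrm{Lip}(G_{n+1})\,W_2(\nu_n,\rho_{n+1})\le C\tau^3+(1+C\tau)\tau s_n .
\]
Combining the last two estimates, we find
\[
\Rc_{n+1}\le(1+C\tau)\Rc_n+C\tau^3 .
\]
By the discrete Gr\"onwall lemma, $\Rc_n\le C\tau^2$ for $t_n\le T$. This is the claimed bound on $\Fc_n$, and by \eqref{eq:onestep} it also gives $s_n\le C\tau$.

For the velocity, Lemma \ref{lem:extra}(1) applied to $(\rho_{n-1},\rho_n)$ and $\theta_n$ gives
\[
\big\|u_n-v_n-\tfrac\tau2a_n\big\|_{L^2(\rho_n)}\le Cr_n\le C\tau .
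\]
For the density, since $\varrho_{n+1}=(\Phi_n)_\#\varrho_n$, we have
\[
W_2(\rho_{n+1},\varrho_{n+1})\le\tau s_n+e^{C\tau}W_2(\rho_n,\varrho_n).
\]
A second application of Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{remark}[Inexact predictions]
Suppose that $\tilde\rho_n$ is only within distance $\delta$ of an admissible extrapolation. Then \eqref{eq:predict} has the additional term $\delta/\tau$, and the same proof gives the error bound $C(\tau+\delta/\tau^2)$. In particular, one may take $\tilde\rho_n$ finitely supported, so that the JKO step becomes a semi-discrete transport problem.
\end{remark}

\section{Analysis of the Gangbo--Westdickenberg scheme}

In the scheme \eqref{eq:gw}, the coupling between $\rho_n$ and $\rho_{n+1}$ passes through $\tilde\rho_n$ and need not be optimal. We therefore work with the velocities directly.

\begin{remark}\label{rem:steps}
Almost every $\tau_n$ is an allowed time step, as in \cite{GW}. Indeed, $v_n$ is approximately differentiable $\rho_n$-a.e., being either $u_0$ or built from optimal maps between absolutely continuous measures. At each such point, $h\mapsto\det(I+h\nabla v_n)$ is a nonzero polynomial. By Fubini's theorem and the area formula, $(\Id+hv_n)_\#\rho_n$ is absolutely continuous for a.e.\ $h$.
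\end{remark}

\subsection{Optimality conditions}
Fix $n$ with $t_{n+1}\le T$, and let $h=\tau_n$. We drop the index $n$ and use the superscript $+$ for the index $n+1$; for example $u=u_{t_n}$ and $u^+=u_{t_{n+1}}$. Let $[Z]=\tilde\rho_n$, $X=A_n(Z)$ and $X^+=B_n(Z)$, so that $(Z,X)$ and $(Z,X^+)$ are optimal pairs. Setting
\[
\hat v=\frac{Z-X}{h},\qquad\xi=\frac{Z-X^+}{\alpha h^2},
\]
the scheme reads
\begin{equation}\label{eq:lagr}
v^+(X^+)=\hat v-h\xi,\qquad X^+-X=h\big(\alpha v^+(X^+)+(1-\alpha)\hat v\big).
\end{equation}
We denote by $I$ the derivative of the energy at $\rho$ in the direction $u$,
\[
I\coloneqq\int\nabla V\cdot u\,\ed\rho-\int_\Omega\rho^\gamma\dv u\,\ed x ,
\]
where the second integral is omitted if $\gamma=\infty$. The quantity $I^+$ is defined in the same way from $\rho^+$ and $u^+$.

\begin{lemma}\label{lem:foc}
We have $\E\,\xi\cdot(X-X^+)\le\Ec(\rho)-\Ec(\rho^+)$ and $\E\,\xi\cdot u^+(X^+)\le I^+$.
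\end{lemma}

\begin{proof}
By the minimality of $\rho^+$, every random variable $Y$ satisfies
\[
\frac{\|X^+-Z\|^2-\|Y-Z\|^2}{2\alpha h^2}\le\Ec([Y])-\Ec(\rho^+).
\]
For the first inequality, take $Y=(1-s)X^++sX$ and use Lemma \ref{lem:convex}. For the second, take $Y=\Psi_s(X^+)$, where $\Psi_s$ is the flow of the frozen field $u^+$. This flow preserves $\Omega$. If $\gamma=\infty$ and $s>0$, it also preserves the bound $\rho^+\le1$, because $\dv u^+\ge0$. If $\gamma<\infty$, we have $\Uc([Y])=\int_\Omega U(\rho^+)(\det\nabla\Psi_s)^{1-\gamma}\ed x$. In both cases, divide by $s$ and let $s\downarrow0$.
\end{proof}

\subsection{Convergence towards the Euler equations}

\begin{proof}[Proof of Theorem \ref{th:gw}]
Set $\Fc=\Fc(\rho|q)$ and $\Rc=\frac12\|v-u\|^2_{L^2(\rho)}+\Fc$, and define $\Fc^+$, $\Rc^+$ accordingly. We will show that, for $h$ small,
\begin{equation}\label{eq:gwstep}
\Rc^+\le\Rc+Ch(\Rc+\Rc^+)+Ch^2 .
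\end{equation}
We use the random variables
\[
\hat e=\hat v-u(X),\qquad e^+=v^+(X^+)-u^+(X^+),\qquad\bar e=\alpha e^++(1-\alpha)\hat e ,
\]
as well as $b=u^+(X^+)-u(X)$ and the error term $\omega=h|\bar e|^2+h^2$.

\emph{Step 1: the optimal velocity.} Apply Lemma \ref{lem:extra}(1) with $\mu_0=\tilde\rho_n$, $\mu_1=\rho$ and $\theta=h\phi$. By \eqref{eq:push} we have $w\le h\|v-u\|_{L^2(\rho)}$, and so
\begin{equation}\label{eq:hate}
\|\hat e\|^2\le(1+Ch)\|v-u\|^2_{L^2(\rho)} .
\end{equation}
In particular, $\E\,\omega\le Ch(\Rc+\Rc^+)+h^2$.

\emph{Step 2: pointwise estimates.} By \eqref{eq:lagr},
\begin{equation}\label{eq:kin}
e^+-\hat e=-h\xi-b,\qquad X^+-X=h\big(\bar e+u(X)+\alpha b\big).
\end{equation}
Since $|b|\le C(h+|X^+-X|)$, the second identity implies, for $h$ small,
\begin{equation}\label{eq:disp}
|X^+-X|+|b|\le Ch(1+|\bar e|).
\end{equation}
Let $\Phi$ be the flow map from $t_n$ to $t_{n+1}$, and $Y=\Phi(X)$. Then $Y=X+hu(X)+O(h^2)$ and $u^+(Y)=u(X)+ha(X)+O(h^2)$. Hence
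\begin{equation}\label{eq:XY}
X^+-Y=h\bar e+O\big(h^2(1+|\bar e|)\big),\qquad b=ha(X)+O(h|\bar e|+h^2).
\end{equation}
From the definition of $\bar e$ and the first identity in \eqref{eq:kin},
\begin{equation}\label{eq:quad}
\tfrac12|e^+|^2-\tfrac12|\hat e|^2=-h\xi\cdot\bar e-b\cdot\bar e-(\alpha-\tfrac12)|e^+-\hat e|^2 .
\end{equation}
By \eqref{eq:kin}, we have $h\bar e=X^+-X-hu^+(X^+)+(1-\alpha)hb$ and $-h\xi\cdot b=(e^+-\hat e+b)\cdot b$. Since $\alpha>1/2$ and $|b|^2\le C\omega$, Young's inequality gives
\[
-h\xi\cdot\bar e\le\xi\cdot\big(X-X^++hu^+(X^+)\big)+(\alpha-\tfrac12)|e^+-\hat e|^2+C\omega .
\]
For the second term in \eqref{eq:quad}, we use \eqref{eq:XY} and a Taylor expansion of $\Pi^+$ at $Y$, together with $\nabla\Pi^+(Y)=\nabla\Pi(X)+O(h)$:
\[
\begin{aligned}
-b\cdot\bar e&\le h\nabla\Pi(X)\cdot\bar e+h|a(X)+\nabla\Pi(X)|^2+C\omega\\
&\le\Pi^+(X^+)-\Pi^+(Y)+h|a(X)+\nabla\Pi(X)|^2+C\omega .
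\end{aligned}
\]

\emph{Step 3: the energy.} Let $\nu=[Y]=\Phi_\#\rho$. Insert the last two estimates into \eqref{eq:quad} and take expectations. By Lemma \ref{lem:foc} and \eqref{eq:residual},
\[
\tfrac12\|e^+\|^2-\tfrac12\|\hat e\|^2\le\Ec(\rho)-\Ec(\rho^+)+hI^++\int\Pi^+\,\ed(\rho^+-\nu)+C(h\Fc+\E\,\omega).
\]
Using \eqref{eq:split} for $\rho^+$ and for $\nu$, and then Lemma \ref{lem:transport}, this becomes
\begin{equation}\label{eq:almost}
\Rc^+\le\tfrac12\|\hat e\|^2+\Fc+\big[\Ec(\rho)-\Ec(\nu)+hI^+\big]+C(h\Fc+\E\,\omega).
\end{equation}

It remains to bound the bracket. If $\gamma<\infty$, then $\Uc(\nu)=\int_\Omega U(\rho)J^{1-\gamma}\ed x$, where $J=\det\nabla\Phi=1+h\dv u+O(h^2)$. If $\gamma=\infty$, then $\Uc(\nu)=\Uc(\rho)=0$. As $\Uc(\rho)\le\Fc+C$, in both cases
\[
\Ec(\nu)-\Ec(\rho)=hI+O\big(h^2(1+\Fc)\big).
\]
Moreover, for $\gamma<\infty$,
\[
\frac{\rho^\gamma}{\gamma-1}=F(\rho,q)+q\rho-\frac{\gamma-1}{\gamma}q\varrho .
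\]
So for all $\gamma$ we can write $I=\int\psi_1\,\ed\rho+\int\psi_2\,\ed\varrho+O(\Fc)$, where $\psi_1$ and $\psi_2$ are linear combinations of $\nabla V\cdot u$ and $q\dv u$. The same formula holds for $I^+$. These functions are Lipschitz in $(t,x)$, and $W_2(\varrho,\varrho^+)\le Ch$. Hence \eqref{eq:disp} gives
\[
|I^+-I|\le C\big(\Fc+\Fc^++h+h\|\bar e\|\big).
\]
The bracket in \eqref{eq:almost} is thus at most $Ch(\Fc+\Fc^+)+C\,\E\,\omega$. Together with \eqref{eq:hate}, this proves \eqref{eq:gwstep}.

\emph{Step 4: conclusion.} Initially $\Rc=0$, and $\sum\tau_n^2\le T\tau$. By \eqref{eq:gwstep} and Gr\"onwall's lemma, $\Rc\le C\tau$ at all times $t_n\le T$. Then $\|\bar e\|\le C\sqrt\tau$, and by \eqref{eq:XY}
\[
W_2(\rho^+,\varrho^+)\le\|X^+-Y\|+e^{Ch}W_2(\rho,\varrho)\le Ch\sqrt\tau+e^{Ch}W_2(\rho,\varrho).
\]
Gr\"onwall's lemma gives the bound on the Wasserstein distance.
\end{proof}

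\section{Classical solutions with a free boundary}

The only delicate requirement in Definition \ref{def:regular} is that, for a liquid, the velocity potential be subharmonic in the whole container. This is where we use the absence of trapped bubbles. In this section compactness is understood in $M$, and we set $\ell(x)=|x|$ in geometry (A) and $\ell(x)=x_d$ in geometry (B).

\begin{proof}[Proof of Theorem \ref{th:classical}]
\emph{Step 1: extension.} By \eqref{eq:taylor}, any smooth extension of $q$ is negative just outside $\Gamma_t$. Using a cutoff, we can thus extend $q$ smoothly so that it is negative in $\Omega\setminus\overline{S_t}$ and equal to $-1$ outside a compact set. Then
\begin{equation}\label{eq:nondeg}
|q_t(x)|\ge c\min\big(1,\dist(x,\Gamma_t)\big)\qquad\text{on }[0,T]\times\Omega ,
\end{equation}
for some $c>0$. Consider any extension of $\phi$ of class $C^3$ with $\nabla\phi\in C^2_b$. Condition (i) holds, because the bottom, if there is one, is covered by the fluid. The residuals in (ii) and (iii) are bounded and Lipschitz, and they vanish in $\overline{S_t}$. By \eqref{eq:nondeg} they are $O(q_-)$, so (ii) and (iii) hold. Similarly, $D_tq$ vanishes on $\Gamma_t$ by \eqref{eq:bc}, so that $|D_tq|\le L|q|$. For $\gamma<\infty$, the flow is therefore regular.

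\emph{Step 2: subharmonicity near the free boundary.} Let $\gamma=\infty$, and let $\phi_e$ be a smooth extension of $\phi$ with compact support. The function $\Delta\phi_e$ and its gradient vanish in $\overline{S_t}$, so $|\Delta\phi_e|\le Cq_-^2$ in $\Omega$. For $\delta>0$ small, on $\Omega\cap\{-\delta\le q<0\}$ we have
\[
\Delta(q^4)=12q^2|\nabla q|^2+4q^3\Delta q\ge cq^2 .
\]
Hence, for $A$ large, $\phi_1\coloneqq\phi_e+A(q_-)^4$ satisfies $\Delta\phi_1\ge0$ on $\Omega\cap\{q\ge-\delta\}$. Fix $R$ such that, for all $t$, $\overline{S_t}\subset\{\ell<R\}$ and $\phi_1$ is constant on $\{\ell\ge R\}$. Then $\Delta\phi_1\ge0$ in $\Omega$ outside the compact set
\[
K_t\coloneqq\Omega\cap\{q_t\le-\delta\}\cap\{\ell\le R\}.
\]

\emph{Step 3: subharmonicity away from the free boundary.} Fix a time $t_*$. Let $g$ be the harmonic function in $(\Omega\setminus\overline{S_{t_*}})\cap\{\ell<R\}$ which equals $0$ on $\Gamma_{t_*}$ and $1$ on $\{\ell=R\}$. Since the vacuum has no bounded component, each component of this domain reaches $\{\ell=R\}$. Thus $g>0$ on $K_{t_*}$. Extend $g$ by zero to $S_{t_*}$ and to the complement of $\Omega$, and by $1+B(\ell-R)$ to $\{\ell>R\}$, where $B=\sup|\nabla g|$. The resulting function is Lipschitz and subharmonic on $M$.

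Let $\eta_\varepsilon$ be a standard mollifier and $0<c<\min_{K_{t_*}}g$. For $\varepsilon$ small, the function
\[
w\coloneqq g*\eta_\varepsilon+\varepsilon\sqrt{1+\ell^2}-c
\]
is negative on $\overline{S_t}$ and positive on $K_t$, for all $t$ close to $t_*$. It is smooth, its derivatives of positive order are bounded, and $\Delta w>0$. Let $\chi$ be smooth and convex, zero on $(-\infty,0]$, strictly increasing on $[0,\infty)$ and affine on $[1,\infty)$. For $t$ close to $t_*$, the function $\chi(w)$ vanishes on $\overline{S_t}$, and $\Delta\chi(w)\ge\chi'(w)\Delta w$ is nonnegative everywhere and positive on $K_t$.

Gluing finitely many such functions with a partition of unity in time, we obtain a smooth function $\psi$ which has these properties for all $t\in[0,T]$, and such that $\nabla\psi\in C^2_b$. For $A'$ large, $\phi_1+A'\psi$ extends $\phi$ and is subharmonic in $\Omega$. This gives (iv).

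\emph{Step 4: the $L^1$ bound.} Since both masses equal one, $\|\rho-\varrho_t\|_{L^1}=2\int_{S_t}(\varrho_t-\rho)_+\,\ed x$. Write $\Fc=\Fc(\rho|q_t)$ and assume it is finite. If $\gamma=\infty$, then by \eqref{eq:nondeg}, for all $s>0$,
\[
\int_{S_t}(1-\rho)\,\ed x\le|\{0<q_t<s\}|+\frac{\Fc}{s}\le Cs+\frac{\Fc}{s},
\]
and we optimize in $s$. If $\gamma<\infty$, then $s^\gamma-1-\gamma(s-1)\ge c(1-s)^2$ on $[0,1]$, which gives $F(\rho,q_t)\ge c\varrho_t^{\gamma-2}(\varrho_t-\rho)_+^2$ in $S_t$. By the Cauchy--Schwarz inequality,
\[
\int_{S_t}(\varrho_t-\rho)_+\,\ed x\le C\sqrt{\Fc}\,\Big(\int_{S_t}\varrho_t^{2-\gamma}\,\ed x\Big)^{1/2}.
\]
The last integral is bounded, since $\varrho_t^{2-\gamma}$ is comparable to $\dist(\cdot,\Gamma_t)^{-1+1/(\gamma-1)}$.
\end{proof}

\begin{remark}[Water waves]\label{rem:taylor}
Let $\gamma=\infty$ and $V=gx_d$ with $g>0$, in geometry (B), with $S_t$ connected. Then \eqref{eq:taylor} is automatic, by a well-known argument \cite{Wu,Lannes}. Indeed, \eqref{eq:euler} gives $-\Delta q=|\nabla^2\phi|^2\ge0$ in $S_t$ and $\partial_dq=-g$ on the bottom. The strong maximum principle then gives $q>0$ in $S_t$, and Hopf's lemma gives $\nabla q\ne0$ on $\Gamma_t$. So our estimates hold as long as the wave stays smooth and touches neither itself nor the bottom.
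\end{remark}

\section{Sharpness of the results}\label{sec:sharp}

Our first example shows that the order in Theorem \ref{th:twostep} cannot be improved, whatever admissible extrapolation is used.

\begin{example}[Oscillating drop]
Let $\Omega=\R^d$, $\Lambda=\{0\}$ and $\gamma=\infty$. Let $B$ be the centered ball of unit volume and $R$ its radius, and suppose that $V=|x|^2/2$ for $|x|\le R+2$. Let $\zeta$ be smooth, equal to $(R^2-|x|^2)/2$ near $\overline B$, negative outside $\overline B$, and equal to $-1$ far away. For a unit vector $e$ and $c(t)=e\sin t$, the functions $\phi=c'(t)\cdot x$ and $q=\zeta(x-c(t))$ define a regular potential flow, with $\varrho_t=\mathbf 1_{B+c(t)}$.

We claim that $\rho_n=\mathbf 1_{B+c_n}$, where $c_n=e\,\mathrm{Im}\,(1-i\tau)^{-n}$. This sequence satisfies $c_{-1}=-\tau e$, $c_0=0$, $|c_n|\le1$ and
\[
(1+\tau^2)c_{n+1}=2c_n-c_{n-1}.
\]
Suppose that the claim holds up to step $n$. Lemma \ref{lem:extra}(2), with $\theta$ linear and $w=0$, shows that $\tilde\rho_n=\mathbf 1_{B+2c_n-c_{n-1}}$. Apply Lemma \ref{lem:relative} with $q=\zeta(\cdot-c_{n+1})$ and $\nu=\mathbf 1_{B+c_{n+1}}$. Since $\nabla\Pi=c_{n+1}$ on the support of $\nu$, the right-hand side vanishes, and so $\rho_{n+1}=\nu$. Therefore
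\[
W_2(\rho_n,\varrho_{t_n})=\big|(1+\tau^2)^{-n/2}\sin(n\arctan\tau)-\sin t_n\big|=\frac\tau2\,t_n|\sin t_n|+O(\tau^2).
\]
\end{example}

The restriction to potential flows comes from the schemes themselves, since optimal maps do not see motions that leave the density unchanged.

\begin{example}[A rotational flow]
On the torus $\R^2/\mathbb Z^2$ with $V=0$, the pair $\varrho=1$, $u=(\sin2\pi x_2,0)$ is a stationary solution of \eqref{eq:euler} for every $\gamma$. The maps $\Id\pm\tau u$ preserve $\varrho$, which minimizes $\Ec$. Both schemes thus give $\rho_n=1$ and $v_n=0$ for all $n\ge1$, and the velocity does not converge to $u$.
\end{example}

\section{Conclusion}

We have shown that minimizing movements with inertia converge to classical potential flows, including across a free boundary and under an incompressibility constraint. The results are collected in Table \ref{tab:summary}.

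\begin{table}[h]
\centering
\caption{Orders of convergence to regular potential flows, for $1<\gamma\le\infty$.}\label{tab:summary}
\begin{tabular}{lccc}
\toprule
Scheme & Unknowns & Order & Optimal\\
\midrule
Two-step scheme \eqref{eq:twostep} & density & $1$ & yes\\
Gangbo--Westdickenberg \eqref{eq:gw} & density and velocity & $1/2$ & not known\\
\bottomrule
\end{tabular}
\end{table}

Two questions remain open. The experiments of \cite{WW} suggest that \eqref{eq:gw} is also of order one, which our proof does not give. Moreover, both schemes can be continued after a shock or a splash has formed, but our results say nothing about their limits at later times.

\end{document}
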